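\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}
\title[Lattice extremals via polygonal profiles]{Sobolev extremals and subcritical Lane--Emden solutions on $\Z^N$ via polygonal profiles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the best constant in the critical Sobolev inequality on $\Z^N$ is attained for every $N\ge2$ and every $1<p<N$. We then show that positive solutions of the discrete Lane--Emden equation $-\Delta_pu=u^{q-1}$ survive on an interval of exponents below the Sobolev exponent. This settles a conjecture of Hua and Li: its critical part is true and its subcritical part is false. In particular, the Liouville theorem of Gidas and Spruck fails on $\Z^N$ for every $N\ge3$. The proofs compare lattice functions with polygonal profiles. For $p=2$ and large $N$, an explicit three-node profile and a one-dimensional limit problem give solutions for all $q\ge2+\frac{10}{3N}$, which covers the upper third of the gap between the Serrin and Sobolev exponents. In every dimension $N\ge3$, an interval at the bottom of this gap carries no positive solution.
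\end{abstract}
\maketitle

%======================================================================
\section{Introduction and main results}\label{sec:introduction}
%======================================================================
Let $N\ge2$, $1<p<N$ and $p^*=Np/(N-p)$. For $u:\Z^N\to\R$, write $D_iu(x)=u(x+e_i)-u(x)$ and
\[
E_p(u)=\sum_{x\in\Z^N}\sum_{i=1}^N|D_iu(x)|^p,\qquad
\Delta_pu(x)=\sum_{y\sim x}|u(y)-u(x)|^{p-2}\big(u(y)-u(x)\big),
\]
where $y\sim x$ runs over the $2N$ neighbors of $x$. Denote by $\|\cdot\|_s$ the $\ell^s$ norm (a quasi-norm if $s<1$), and set $X=\{u\in\ell^{p^*}:E_p(u)<\infty\}$. The discrete Sobolev inequality states that
\begin{equation}\label{eq:S}
S=\inf_{0\ne u\in X}\frac{E_p(u)}{\|u\|_{p^*}^p}>0 .
\end{equation}
Up to a constant factor, a nonnegative extremal for \eqref{eq:S} is a solution, with $q=p^*$, of the Lane--Emden equation
\begin{equation}\label{eq:LE}
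-\Delta_pu=u^{q-1},\qquad u>0\quad\text{in }\Z^N .
\end{equation}

In $\R^N$, the Sobolev extremals were found by Aubin \cite{Aubin} and Talenti \cite{Talenti}. Gidas and Spruck \cite{GS} proved that $-\Delta u=u^{q-1}$ has no positive entire solution when $2<q<2^*$, and Serrin and Zou \cite{SZ} extended this to the $p$-Laplacian. These results rely on rearrangements or on differential identities, which are not available on the lattice. Hua and Li \cite{HL} used a discrete form of concentration--compactness \cite{Lions} to find extremals for the embedding into $\ell^q$, and hence solutions of \eqref{eq:LE}, when $q>p^*$. They conjectured that the Euclidean picture holds for the remaining exponents: \eqref{eq:LE} should be solvable for $q=p^*$ and should have no solution for $q<p^*$. For $p=2$, Gu, Huang and Sun \cite{GHS} showed that positive supersolutions exist exactly when $q$ exceeds the Serrin exponent
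\[
2_*=\frac{2(N-1)}{N-2}.
\]
Chen, Hua and Zhou \cite{CHZ} also point out that existence between the Serrin and Sobolev exponents is an open question. We know of no earlier solution of the conjecture. Our first result proves its critical part on the whole range of parameters.

\begin{theorem}\label{thm:attainment}
For every $N\ge2$ and $1<p<N$, the infimum \eqref{eq:S} is attained by a positive function. In particular, \eqref{eq:LE} has a solution in $X$ for $q=p^*$.
\end{theorem}

We describe the method. A minimizing sequence cannot concentrate on a lattice, but it can spread out, and then it sees the continuum constant
\begin{equation}\label{eq:Sigma}
\Sigma=\inf\Big\{\int_{\R^N}\sum_{i=1}^N|\partial_iU|^p\dd y\;:\;\|U\|_{L^{p^*}(\R^N)}=1\Big\}.
\end{equation}
By the sharp Sobolev inequality for an arbitrary norm on $\R^N$ \cite{AFTL,CNV}, $\Sigma$ is positive and is attained by a constant multiple of
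\begin{equation}\label{eq:bubble}
\Big(1+\sum_{i=1}^N|y_i|^{p'}\Big)^{-\frac{N-p}{p}},\qquad p'=\frac p{p-1}.
\end{equation}
Thus $\Sigma$ has the role of the concentration level in the two-step strategy of Carleson and Chang \cite{CC}, and we must show that $S<\Sigma$. For $p=2$ and $N\ge4$ this follows at once by testing with a Dirac mass. The point is to cover every $p$ and $N$.

Our argument resembles that of de Oliveira \cite{dO}, who resolved a full-range problem of the same kind for Trudinger--Moser inequalities with logarithmic weights. He tests with polygonal profiles, whose energy is explicit, and estimates them segment by segment with Jensen's inequality. A limit problem in the parameter, evaluated at one three-node profile, then gives a uniform bound; we adapt this last step in Section~\ref{sec:uniform}. In our setting, $E_p(u)$ is exactly the energy of a polygonal profile. Replacing the function \eqref{eq:bubble} along each line of a grid of mesh $h$ by an inscribed polygon lowers the energy by order $h^2$. After averaging over the position of the nodes, the cost in the denominator is only $O(h^4)$.

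Our second aim is to cross the critical threshold. For $q<p^*$ the quotient $E_p(u)/\|u\|_q^p$ has infimum zero, so there are no global extremals. Struwe \cite{Struwe} discovered that compactness at the critical level can produce local extremals beyond it, and \cite{dO} uses the strict bound for the same purpose. An additional difficulty here is that $\|u\|_q$ is unbounded on every neighborhood in $X$ of an extremal. We handle it with a penalty term, which an a priori estimate shows to be inactive.

\begin{theorem}\label{thm:subcritical}
For every $N\ge2$ and $1<p<N$ there exists $q^\sharp\in(p,p^*)$ such that \eqref{eq:LE} has a solution in $X\cap\ell^q$ for every $q>q^\sharp$.
\end{theorem}

Hence the subcritical part of the conjecture is false for all $N$ and $p$. Our third aim is to estimate how far the solutions persist when $p=2$. In this case $2_*=2+\frac2{N-2}$ and $2^*=2+\frac4{N-2}$. The next result shows that they persist on a fixed proportion of the interval $(2_*,2^*)$. The parameter sent to its limit is now the dimension.

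\begin{theorem}\label{thm:uniform}
Let $p=2$. There exists $N_0$ such that \eqref{eq:LE} has a solution in $X\cap\ell^q$ whenever $N\ge N_0$ and $q\ge2+\frac{10}{3N}$.
\end{theorem}

They do not persist on the whole interval, even though supersolutions do.

\begin{theorem}\label{thm:liouville}
Let $p=2$ and $N\ge3$. There exists $q^\flat>2_*$ such that \eqref{eq:LE} has no solution for $2<q<q^\flat$.
\end{theorem}

\begin{remark}
For $p=2$, the smallest exponent at which solutions appear, understood as an infimum, therefore lies strictly between $2_*$ and $2^*$. We do not determine its value, and we do not prove that the exponents admitting a solution form an interval. The numbers $q^\sharp$, $q^\flat$ and $N_0$ are not computed, and we do not claim that $\frac{10}3$ is optimal.
\end{remark}

Section~\ref{sec:strict} contains the bound $S<\Sigma$ and the proof of Theorem~\ref{thm:attainment}. The penalized problem and Theorem~\ref{thm:subcritical} are treated in Section~\ref{sec:beyond}. Theorem~\ref{thm:uniform} is proved in Section~\ref{sec:uniform}, and Theorem~\ref{thm:liouville} in Section~\ref{sec:liouville}.

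%======================================================================
\section{A strict bound for the critical constant}\label{sec:strict}
%======================================================================
In this section we show that spreading sequences cannot go below $\Sigma$, and that suitable test functions do. We use throughout that $E_p(|u|)\le E_p(u)$. If $u\in X$, the truncations $\operatorname{sgn}(u)(|u|-\eta)_+$ have finite support. By dominated convergence they tend to $u$ as $\eta\to0$, both in $\ell^{p^*}$ and in energy. So finitely supported functions are dense in $X$.

\begin{definition}
For $x\in\Z^N$ and a permutation $\sigma$ of $\{1,\dots,N\}$, let
\[
T_{x,\sigma}=x+\{y\in\R^N:\ 0\le y_{\sigma(N)}\le\dots\le y_{\sigma(1)}\le1\}.
\]
These simplices form the Kuhn triangulation of $\R^N$ \cite{Kuhn}. The \emph{polygonal profile} of $u:\Z^N\to\R$ is the continuous function that is affine on each $T_{x,\sigma}$ and equals $u$ on $\Z^N$. For $N=1$, its graph is the broken line with nodes $(k,u(k))$.
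\end{definition}

\begin{lemma}\label{lem:profile}
Every $u\in X$ satisfies
\begin{equation}\label{eq:refined}
\|u\|_{p^*}\le\Sigma^{-\frac1p}E_p(u)^{\frac1p}+N\|u\|_\infty^{\frac pN}E_p(u)^{\frac1{p^*}}.
\end{equation}
\end{lemma}
\begin{proof}
We may assume that $u\ge0$ has finite support. Let $U$ be its polygonal profile. The vertices of $T_{x,\sigma}$ are $x$, $x+e_{\sigma(1)}$, $x+e_{\sigma(1)}+e_{\sigma(2)},\dots$ Hence $\partial_iU=D_iu(x+z_{\sigma,i})$ on $T_{x,\sigma}$, with $z_{\sigma,i}\in\Z^N$ independent of $x$. Each simplex has volume $1/N!$. Summing over $x$ and then over $\sigma$ gives
\[
\|\partial_iU\|_{L^s(\R^N)}=\|D_iu\|_s\qquad\text{for all }s\ge1.
\]
In particular, $\|U\|_{L^{p^*}}\le\Sigma^{-1/p}E_p(u)^{1/p}$. Let $\bar u$ equal $u(x)$ on $x+[0,1)^N$. Then $\|\bar u\|_{L^{p^*}}=\|u\|_{p^*}$ and $|U-\bar u|\le\sum_i|\partial_iU|$ almost everywhere. Since $|D_iu|\le\|u\|_\infty$,
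\[
\|U-\bar u\|_{L^{p^*}}\le\sum_{i=1}^N\|D_iu\|_{p^*}\le N\big(\|u\|_\infty^{p^*-p}E_p(u)\big)^{\frac1{p^*}}.
\]
The triangle inequality and the identity $1-p/p^*=p/N$ give \eqref{eq:refined}.
\end{proof}

As $\|u\|_\infty\le\|u\|_{p^*}$, the ratio $\varrho=\|u\|_{p^*}/E_p(u)^{1/p}$ satisfies $\varrho\le\Sigma^{-1/p}+N\varrho^{p/N}$. This recovers $S>0$. For $p=2$, $\Sigma$ is the Aubin--Talenti constant, which is asymptotic to $\pi eN/2$. So for large $N$ we have $\Sigma\ge1$ and $\varrho\le(N+1)^3$, which yields the crude bound
\begin{equation}\label{eq:crude}
S\ge(N+1)^{-6}\qquad(p=2,\ N\text{ large}).
\end{equation}

From now on in this section, $U$ is the positive multiple of \eqref{eq:bubble} with $\|U\|_{L^{p^*}}=1$. For $0<h\le1$ and $a\in[0,1)^N$, define
\[
u_{h,a}(x)=h^{\frac{N-p}p}U\big(h(x+a)\big),\qquad M_h(a)=\|u_{h,a}\|_{p^*}^{p^*}.
\]

\begin{lemma}\label{lem:mass}
We have $\int_{[0,1)^N}M_h(a)\dd a=1$, and $M_h(a)=1+O(h^2)$ uniformly in $a$.
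\end{lemma}
\begin{proof}
The first claim is a change of variables. For the second, let $\zeta(y)=e^{-|y|^{p'}}$ on $\R$. Since $p'>1$, the derivative $\zeta'$ is absolutely continuous and $\zeta''\in L^1(\R)$. Thus $\widehat\zeta(\xi)=O(\xi^{-2})$, and Poisson summation gives
\[
\delta\sum_{k\in\Z}\zeta\big(\delta(k+b)\big)=\big(1+O(\delta^2)\big)\int_\R\zeta\dd y,
\]
uniformly in $\delta>0$ and $b\in\R$. Moreover, for some constant $C_0>0$,
\[
U(y)^{p^*}=C_0\int_0^\infty t^{N-1}e^{-t}\prod_{i=1}^N\zeta\big(t^{1/p'}y_i\big)\dd t .
\]
Applying the previous formula in each coordinate, with $\delta=ht^{1/p'}$, we find
\[
M_h(a)=C_0\Big(\int_\R\zeta\dd y\Big)^N\int_0^\infty t^{\frac Np-1}e^{-t}\Big(1+O\big(h^2(1+t)^{2N}\big)\Big)\dd t .
\]
The main term is $\int U^{p^*}=1$.
\end{proof}

\begin{lemma}\label{lem:energy}
There exists $c_0>0$ such that $\int_{[0,1)^N}E_p(u_{h,a})\dd a\le\Sigma-c_0h^2$ for all small $h$.
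\end{lemma}
\begin{proof}
Put $A_ig(y)=\int_0^1g(y+she_i)\dd s$. Since $U\in C^1(\R^N)$, the slope of the chord from $y$ to $y+he_i$ is $A_i\partial_iU(y)$. A change of variables gives
\[
\int_{[0,1)^N}E_p(u_{h,a})\dd a=\sum_{i=1}^N\int_{\R^N}|A_i\partial_iU|^p\dd y
=\Sigma-\sum_{i=1}^N\int_{\R^N}\Big(A_i|\partial_iU|^p-|A_i\partial_iU|^p\Big)\dd y .
\]
By Jensen's inequality, each integrand in the last sum is nonnegative. In the open positive orthant, $g=\partial_1U$ is smooth and negative, and it tends to zero as $y_1\to\infty$. Hence this orthant contains a compact cube on which neither $g$ nor $\partial_1g$ vanishes. Uniformly on that cube, Taylor's formula gives
\[
A_1|g|^p-|A_1g|^p=\frac{p(p-1)}{24}|g|^{p-2}(\partial_1g)^2h^2+o(h^2).
\]
Integrating over the cube proves the lemma.
\end{proof}

\begin{proposition}\label{prop:strict}
For every $N\ge2$ and $1<p<N$, we have $S<\Sigma$.
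\end{proposition}
\begin{proof}
By Lemmas~\ref{lem:mass} and~\ref{lem:energy}, $u_{h,a}\in X$ for almost every $a$, and then $SM_h(a)^{p/p^*}\le E_p(u_{h,a})$. Lemma~\ref{lem:mass} gives
\[
M_h^{p/p^*}=1+\frac p{p^*}(M_h-1)+O(h^4),
\]
and the middle term has mean zero in $a$. Integrating in $a$, we obtain $S(1-Ch^4)\le\Sigma-c_0h^2$. It remains to take $h$ small.
\end{proof}

\begin{lemma}\label{lem:compact}
Let $u_k\ge0$ satisfy $\|u_k\|_{p^*}=1$ and $E_p(u_k)\to S$. After translations, a subsequence converges in $\ell^{p^*}$ to an extremal for \eqref{eq:S}.
\end{lemma}
\begin{proof}
If $\|u_k\|_\infty\to0$ along a subsequence, then \eqref{eq:refined} gives $\Sigma\le S$, which contradicts Proposition~\ref{prop:strict}. Translate each $u_k$ so that its maximum is at the origin. A subsequence then converges pointwise to some $u\in X$ with $m=\|u\|_{p^*}^{p^*}\in(0,1]$. Apply the Brezis--Lieb lemma \cite{BL} on the vertices and on the edges. It gives $\|u_k-u\|_{p^*}^{p^*}\to1-m$ and
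\[
S=E_p(u)+\lim_{k\to\infty}E_p(u_k-u)\ge S\big(m^{p/p^*}+(1-m)^{p/p^*}\big).
\]
Since $p<p^*$, this forces $m=1$ and $E_p(u)=S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:attainment}]
Lemma~\ref{lem:compact} provides an extremal $u\ge0$ with $\|u\|_{p^*}=1$. Varying the value at one vertex gives $-\Delta_pu=Su^{p^*-1}$. If $u(x)=0$, this equation shows that $u$ vanishes at every neighbor of $x$, and hence everywhere. So $u>0$, and $S^{1/(p^*-p)}u$ solves \eqref{eq:LE}.
\end{proof}

\begin{remark}\label{rem:super}
For $q>p^*$, we have $\|u\|_q^q\le\|u\|_\infty^{q-p^*}\|u\|_{p^*}^{p^*}$. So a normalized minimizing sequence for $E_p(u)/\|u\|_q^p$ cannot tend to zero uniformly. The same proof then gives a solution of \eqref{eq:LE} in $X$. This is the case treated in \cite{HL}.
\end{remark}

%======================================================================
\section{Positive solutions beyond the critical threshold}\label{sec:beyond}
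%======================================================================
Proposition~\ref{prop:strict} enters this section through the following consequence of Lemma~\ref{lem:compact}.

\begin{lemma}\label{lem:tail}
For every $\eps>0$ there exists $\delta\in(0,1)$ with the following property. If $0\le u\in X$ and $E_p(u)\le(S+\delta)\|u\|_{p^*}^p$, then
\[
\big\|\min\{u,\delta\|u\|_{p^*}\}\big\|_{p^*}\le\eps\|u\|_{p^*}.
\]
\end{lemma}
\begin{proof}
Otherwise there are $u_k\ge0$ with $\|u_k\|_{p^*}=1$, $E_p(u_k)\to S$ and $\|\min\{u_k,1/k\}\|_{p^*}>\eps$. By Lemma~\ref{lem:compact}, we may assume that $u_k\to u$ in $\ell^{p^*}$. Then
\[
\|\min\{u_k,1/k\}\|_{p^*}\le\|u_k-u\|_{p^*}+\|\min\{u,1/k\}\|_{p^*}\to0,
\]
a contradiction.
\end{proof}

Given $q>p$, $0<r<q$ and $\kappa,M>0$, we define the penalized quotient
\begin{equation}\label{eq:J}
J(u)=\frac{E_p(u)}{\|u\|_q^p}\,\max\Big\{1,\frac{\|u\|_r}{M\|u\|_q}\Big\}^{\kappa}
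\end{equation}
on nonzero functions of finite support. The next lemma reduces existence to an a priori bound for subsolutions.

\begin{lemma}\label{lem:criterion}
Let $j_0>\inf J$ and $\lambda=(1+\kappa/p)j_0$. Suppose that $\|u\|_r\le M/2$ for every finitely supported $u\ge0$ such that
\begin{equation}\label{eq:class}
\|u\|_q=1,\qquad J(u)\le j_0,\qquad -\Delta_pu\le\lambda u^{q-1}\quad\text{in }\Z^N .
\end{equation}
Then \eqref{eq:LE} has a solution in $\ell^r$ with finite energy.
\end{lemma}
\begin{proof}
Put $j=\inf J$. Among functions supported in $[-L,L]^N$, the continuous and $0$-homogeneous functional $J$ has a minimizer $u_L\ge0$ with $\|u_L\|_q=1$. We have $J(u_L)\to j$ as $L\to\infty$, so $E_p(u_L)\le J(u_L)\le j_0$ for large $L$.

We check the last condition in \eqref{eq:class}. It is clear at points where $u_L=0$. Suppose that $u_L(x)>0$. Let $\mathbf 1_x$ be the indicator function of $x$, and let $v=u_L-t\mathbf 1_x$ with $t>0$ small. Then $\|v\|_r\le\|u_L\|_r$ and $\|v\|_q\le1$. Hence the maximum in \eqref{eq:J} for $v$ is at most $\|v\|_q^{-1}$ times the one for $u_L$. Minimality gives
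\[
E_p(u_L)\le E_p(v)\|v\|_q^{-p-\kappa}.
\]
Differentiating at $t=0$, we get $-p\Delta_pu_L(x)\le(p+\kappa)E_p(u_L)u_L(x)^{q-1}$, as required.

By assumption, $\|u_L\|_r\le M/2$. Therefore $E_p(u_L)=J(u_L)\to j$ and $1\le\|u_L\|_\infty^{q-r}M^r$. Translate $u_L$ so that its maximum is at the origin. A subsequence converges pointwise to a nonzero $u\ge0$, which belongs to $\ell^r$ and has finite energy. By \eqref{eq:S}, $j\ge Su(0)^p>0$.

Fix any $x\in\Z^N$. Since $0\le u_L\le1$ and $\|u_L\|_r\le M/2$, the maximum in \eqref{eq:J} equals $1$ for $u_L+t\mathbf 1_x$ when $|t|$ is small, uniformly in $L$. Thus $E_p(u_L+t\mathbf 1_x)\ge j\|u_L+t\mathbf 1_x\|_q^p$. Letting $L\to\infty$ gives
\[
j+E_p(u+t\mathbf 1_x)-E_p(u)\ge j\big(1+|u(x)+t|^q-u(x)^q\big)^{p/q}.
\]
Equality holds at $t=0$, so $-\Delta_pu(x)=ju(x)^{q-1}$. As in the proof of Theorem~\ref{thm:attainment}, $u>0$, and $j^{1/(q-p)}u$ solves \eqref{eq:LE}.
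\end{proof}

To obtain the a priori bound we test with a small power of $u$, in the manner of Brezis and Kato \cite{BK}. The inequality on each edge is that of Stroock and Varopoulos.

\begin{lemma}\label{lem:power}
Let $u\ge0$ have finite support and satisfy $-\Delta_pu\le\lambda u^{q-1}$. If $\theta>0$ and $\gamma=(\theta+p-1)/p$, then
\[
\theta\gamma^{-p}E_p(u^\gamma)\le\lambda\sum_{x}u^{q-p}u^{\gamma p}.
\]
\end{lemma}
\begin{proof}
For $a\ge b\ge0$, H\"older's inequality gives
\[
(a^\gamma-b^\gamma)^p=\gamma^p\Big(\int_b^at^{\frac{\theta-1}p}\dd t\Big)^p\le\frac{\gamma^p}\theta(a-b)^{p-1}(a^\theta-b^\theta).
\]
Multiply the inequality for $u$ by $u^\theta$, sum by parts, and apply this bound on each edge.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:subcritical}]
By Theorem~\ref{thm:attainment} and Remark~\ref{rem:super}, we only need to treat $q<p^*$ close to $p^*$. We first fix some constants, none of which depends on $q$. Let
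\[
\theta=\frac12,\qquad \gamma=1-\frac1{2p},\qquad r=\gamma p^*,\qquad \kappa=1 .
\]
Define $\eps$ by $16(S+1)\eps^{p^*-p}=S$, take $\delta$ from Lemma~\ref{lem:tail}, and set $j_0=S+\delta/2$. Then $\lambda\le2(S+1)$. Choose $v$ of finite support with $E_p(v)<j_0\|v\|_{p^*}^p$, and put
\[
M_0=\Big(\frac{8(S+1)}S\sqrt{\frac2\delta}\,\Big)^{\frac1{\gamma p}},\qquad
M=\max\Big\{2M_0,\frac{\|v\|_r}{\|v\|_{p^*}}\Big\}.
\]
For $\max\{p,r\}<q<p^*$ we have $\|v\|_q\ge\|v\|_{p^*}$, and hence $J(v)<j_0$.

Let $u$ satisfy \eqref{eq:class}, so that $\|u\|_{p^*}\le1\le\|u\|_r$. Interpolation gives $1\le\|u\|_r^\omega\|u\|_{p^*}^{1-\omega}$, where $\omega\to0$ as $q\to p^*$. Once $p\omega/(1-\omega)\le\frac12$, it follows that
\[
j_0\ge J(u)\ge\frac SM\|u\|_{p^*}^p\|u\|_r\ge\frac SM\|u\|_r^{1/2}.
\]
Thus $\|u\|_r\le K:=(j_0M/S)^2$, and consequently $\|u\|_{p^*}\ge K^{-\omega/(1-\omega)}$. The last quantity tends to $1$ as $q\to p^*$. So for $q$ close to $p^*$, independently of $u$,
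\[
\|u\|_{p^*}\ge\tfrac12\qquad\text{and}\qquad E_p(u)\le j_0\le(S+\delta)\|u\|_{p^*}^p .
\]
By Lemma~\ref{lem:tail}, the function $\tilde u=u\mathbf 1_{\{u\le\delta/2\}}$ satisfies $\|\tilde u\|_{p^*}\le\eps$.

The exponent $s=(q-p)N/p$ increases to $p^*$ as $q\uparrow p^*$. Interpolating between $\|\tilde u\|_{p^*}\le\eps$ and $\|\tilde u\|_r\le K$, we get $\|\tilde u\|_s^{q-p}\le2\eps^{p^*-p}$ for $q$ close to $p^*$.

Now apply \eqref{eq:S} to $u^\gamma$, and use Lemma~\ref{lem:power} with $\theta\gamma^{-p}\ge\frac12$. On $\{u\le\delta/2\}$ we use H\"older's inequality with exponents $N/p$ and $N/(N-p)$. This gives
\[
\frac S2\|u\|_r^{\gamma p}
\le\lambda\sum_{u>\delta/2}u^{q-\frac12}+\lambda\|\tilde u\|_s^{q-p}\|u\|_r^{\gamma p}
\le2(S+1)\sqrt{\frac2\delta}+\frac S4\|u\|_r^{\gamma p}.
\]
Hence $\|u\|_r\le M_0\le M/2$, and Lemma~\ref{lem:criterion} applies. The solution belongs to $\ell^r\subset\ell^q\subset\ell^{p^*}$.
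\end{proof}

%======================================================================
\section{A bound uniform in the dimension}\label{sec:uniform}
%======================================================================
In this section $p=2$, $E=E_2$ and $q=2+c/N$. As $N\to\infty$, the quotient $E(u)/(N\|u\|_q^2)$ reduces on product functions to a one-dimensional problem involving the entropy
\[
H(\psi)=-\sum_{k\in\Z}\psi(k)^2\log\psi(k)^2 .
\]
Below, $\psi:\Z\to[0,\infty)$ always has finite support and satisfies $\|\psi\|_2=1$. The first lemma is the counterpart of the uniform profile bound in \cite[Section~2]{dO}: the value of the limit problem bounds the quotient in every dimension.

\begin{lemma}\label{lem:tensor}
Let $v(x)=\psi(x_1)\cdots\psi(x_N)$. For all $c>0$ and all $N$,
\[
\frac{E(v)}{\|v\|_q^2}\le NE(\psi)e^{cH(\psi)/2}.
\]
For the three-node profile $\psi_0$ with values $(1,20,1)/\sqrt{402}$ at $-1,0,1$, we have
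\begin{equation}\label{eq:three}
H(\psi_0)<\frac7{201}\qquad\text{and}\qquad E(\psi_0)e^{\frac53H(\psi_0)}<\frac{543}{284}<1.92 .
\end{equation}
\end{lemma}
\begin{proof}
We have $E(v)=NE(\psi)$. By Jensen's inequality,
\[
\|\psi\|_q^q=\sum\psi^2\psi^{c/N}\ge e^{-cH(\psi)/(2N)}.
\]
Thus $\|v\|_q^2\ge e^{-cH(\psi)/q}\ge e^{-cH(\psi)/2}$. Next, $E(\psi_0)=(2+2\cdot19^2)/402=362/201$. Since $402<e^6$,
\[
H(\psi_0)=\frac{400}{402}\log\frac{402}{400}+\frac2{402}\log402<\frac{2+12}{402}=\frac7{201}.
\]
The inequality $e^x\le1/(1-x)$ gives $e^{35/603}\le603/568$, and $\frac{362}{201}\cdot\frac{603}{568}=\frac{543}{284}$.
\end{proof}

For the a priori bound we need a lower estimate of the energy. Define
\[
\Lambda(h)=\Big(\frac2\pi e^{2h-1}+\frac{2+h}3\Big)^{-1},\qquad h\ge0 .
\]
The function $\Lambda$ is decreasing, and $e^{2h}\Lambda(h)$ is increasing. From $e^2<7.39$, $\pi>3.14$ and $e^{5/2}>12.18$ we get
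\begin{equation}\label{eq:barrier}
\frac{24}{25}\,e^{5/2}\Lambda\Big(\frac32\Big)=\frac{24}{25}\cdot\frac{e^{5/2}}{2e^2/\pi+7/6}>\frac{24}{25}\cdot\frac{12.18}{5.875}>1.99 .
\end{equation}
Theorem~\ref{thm:uniform} will follow from the gap between \eqref{eq:three} and \eqref{eq:barrier}.

\begin{lemma}\label{lem:FK}
If $f:\Z^N\to[0,\infty)$ is supported on at most $e^{Nh}$ points, with $h\ge0$, then $E(f)\ge N\Lambda(h)\|f\|_2^2$.
\end{lemma}
\begin{proof}
We first prove that, for every $\psi$ and every $b\ge0$,
\begin{equation}\label{eq:LS}
\Big(\frac{e^{2b-2}}\pi+\frac14+\frac b6\Big)E(\psi)+H(\psi)\ge b .
\end{equation}
Let $\Psi$ be the polygonal profile of $\psi$. Then $\int\Psi'^2=E(\psi)\le2$ and
\[
n:=\int_\R\Psi^2=1-\frac{E(\psi)}6\in\Big[\frac23,1\Big].
\]
The sharp logarithmic Sobolev inequality on $\R$ \cite[Theorem~8.14]{LL} reads
\begin{equation}\label{eq:LSR}
\frac{e^{2b-2}}\pi\int_\R\Psi'^2\ge\int_\R\Psi^2\log\Psi^2-n\log n+bn .
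\end{equation}
By concavity on $[\frac23,1]$, we have $-n\log n\ge(1-n)\log\frac94$.

Consider one segment, on which $\Psi(y)=(1-y)s+yt$ for $0\le y\le1$, with $s^2+t^2\le1$. The error formula for the trapezoidal rule gives
\[
\frac{s^2\log s^2+t^2\log t^2}2-\int_0^1\Psi^2\log\Psi^2\dd y=(s-t)^2\int_0^1y(1-y)\big(3+\log\Psi^2\big)\dd y .
\]
With respect to the probability measure $6y(1-y)\dd y$, the mean of $\Psi^2$ is $(3s^2+4st+3t^2)/10\le\frac12$. By Jensen's inequality, the right-hand side is therefore at most $(s-t)^2(3-\log2)/6$. Summing over the segments, we obtain
\[
\int_\R\Psi^2\log\Psi^2\ge-H(\psi)-\frac{3-\log2}6E(\psi).
\]
Insert these bounds into \eqref{eq:LSR}. Since $\log\frac92>\frac32$, we arrive at \eqref{eq:LS}.

We now tensorize in the usual way \cite{Gross}. Let $\|f\|_2=1$, and let $Y=(Y_1,\dots,Y_N)$ be a random point with law $f^2$. Apply \eqref{eq:LS} to the normalized restriction of $f$ to each line in the direction $e_i$, and average with the masses of the lines as weights. The entropy terms add up to the conditional Shannon entropy of $Y_i$ given the other coordinates. By the chain rule, the sum over $i$ of these conditional entropies is at most the entropy of $Y$, which is at most $Nh$. Hence
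\[
\Big(\frac{e^{2b-2}}\pi+\frac14+\frac b6\Big)E(f)\ge N(b-h).
\]
Take $b=h+\frac12$.
\end{proof}

The next lemma applies this estimate level by level, using the truncation method of \cite{BCLS}.

\begin{lemma}\label{lem:levels}
Let $N\ge5$, $r>0$ and $s\ge2r/3$. Let $u\ge0$ have finite support, with $\sum u^r=e^{Nm}$, and write $u=e^{-N\phi}$ on $\supp u$. Then
\[
E(u^{s/2})\ge N\Big(1-\frac2{\sqrt N}\Big)\sum_{\supp u}u^s\,\Lambda\Big(m+r\phi+\frac3{\sqrt N}\Big).
\]
\end{lemma}
\begin{proof}
Let $w=u^{s/2}$, $K=e^{\sqrt N}$ and $f_t=\min\{(w-t)_+,(K-1)t\}$ for $t>0$. For fixed $t$, the functions $f_{K^kt}$, $k\in\Z$, are nondecreasing functions of $w$ whose sum is $w$. Hence $\sum_kE(f_{K^kt})\le E(w)$. Integrating over $t\in[1,K]$ against $\dd t/t$ gives
\[
\int_0^\infty E(f_t)\frac{\dd t}t\le\sqrt N\,E(w).
\]
Let $x\in\supp u$ and $w(x)/K\le t\le w(x)$. Then $f_t(x)=w(x)-t$, and Chebyshev's inequality gives
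\[
\#\supp f_t\le e^{Nm}u(x)^{-r}K^{2r/s}\le e^{N(m+r\phi(x))+3\sqrt N}.
\]
Apply Lemma~\ref{lem:FK} to each $f_t$, and for each $x$ keep only this range of $t$. The result follows because
\[
\int_{w(x)/K}^{w(x)}(w(x)-t)^2\frac{\dd t}t\ge(\sqrt N-2)\,w(x)^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
By Theorem~\ref{thm:attainment} and Remark~\ref{rem:super}, we may assume that $q<2^*$. For large $N$ we then have $\frac{10}3\le c\le5$. All error terms below refer to $N\to\infty$ and are uniform in $c$ and $u$. We use Lemma~\ref{lem:criterion} with
\[
r=\frac53,\qquad M^r=e^{N/4},\qquad \kappa=\frac1{50},\qquad j_0=1.92\,Ne^{(c-\frac{10}3)/50},
\]
so that
\begin{equation}\label{eq:lambda}
\lambda=1.01\,j_0\le1.94\,Ne^{(c-\frac{10}3)/50}\le3N .
\end{equation}
Let $v$ be the product function built from $\psi_0$. Since $(\|\psi_0\|_r/\|\psi_0\|_q)^r\le1.1<e^{1/4}$, we have $\|v\|_r\le M\|v\|_q$. Lemma~\ref{lem:tensor} and the bound $H(\psi_0)/2<\frac1{50}$ then give $J(v)<j_0$.

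Suppose, for a contradiction, that $u$ satisfies \eqref{eq:class} and $\|u\|_r>M/2$. Write $\sum u^r=e^{Nm}$ and $u=e^{-N\phi}$ on $\supp u$. Note that $\phi\ge0$ and $m\ge\frac14-o(1)$.

We claim that also $m\le\frac14+o(1)$. Interpolation gives $1\le\|u\|_r^\omega\|u\|_{2^*}^{1-\omega}$ with $0<\omega\le10/N$. Together with \eqref{eq:crude}, this yields $E(u)\ge(N+1)^{-6}e^{-24m}$ for large $N$. Hence
\[
3N\ge J(u)\ge(N+1)^{-6}\exp\Big(-24m+\frac{\kappa N}r\Big(m-\frac14\Big)\Big),
\]
which proves the claim. Thus $m=\frac14+o(1)$.

Put $s=r-\frac{10}{3N}$, so that $u^s=u^re^{10\phi/3}$ and $u^{q-2}=e^{-c\phi}$. Apply Lemma~\ref{lem:power} with $\theta=s-1$ and $\gamma=s/2$, for which $\theta\gamma^{-2}=\frac{24}{25}+o(1)$. Combining it with Lemma~\ref{lem:levels}, we obtain
\begin{equation}\label{eq:main}
\Big(\frac{24}{25}-o(1)\Big)N\sum_{\supp u}u^re^{\frac{10}3\phi}\Lambda(h)\le\lambda\sum_{\supp u}u^re^{-(c-\frac{10}3)\phi},
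\qquad h=m+r\phi+\frac3{\sqrt N}.
\end{equation}
Let $\eps=10^{-3}$, and split $\supp u$ into $A=\{\phi\ge\frac34-\eps\}$ and $B=\{\phi<\frac34-\eps\}$. On $A$ we have $h\ge\frac32-2\eps$ for large $N$. The monotonicity of $e^{2h}\Lambda(h)$ and of $\Lambda$ gives
\[
e^{\frac{10}3\phi}\Lambda(h)=e^{-2m-6/\sqrt N}e^{2h}\Lambda(h)\ge(1-o(1))\,e^{\frac52-4\eps}\Lambda\Big(\frac32\Big)\qquad\text{on }A .
\]
Since $1.99\,e^{-4\eps}>1.98$, \eqref{eq:barrier} shows that the left-hand side of \eqref{eq:main} is at least $1.98\,N\sum_Au^r$ for large $N$. Since $\phi\ge\frac1{50}$ on $A$, \eqref{eq:lambda} shows that the right-hand side is at most $1.94\,N\sum_Au^r+3N\sum_Bu^r$. Consequently $\sum_Au^r\le75\sum_Bu^r$, and
\[
e^{Nm}\le76\sum_Bu^qu^{r-q}\le76\exp\Big(\Big(\frac N3+c\Big)\Big(\frac34-\eps\Big)\Big).
\]
This gives $m\le\frac14-\frac\eps3+o(1)$, a contradiction for large $N$. So the hypothesis of Lemma~\ref{lem:criterion} holds, and the theorem follows.
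\end{proof}

%======================================================================
\section{Nonexistence near the Serrin exponent}\label{sec:liouville}
%======================================================================
Here $p=2$, $N\ge3$ and $|x|=\max_i|x_i|$. The Green function $G$ of $-\Delta_2$ on $\Z^N$ is comparable to $(1+|x|)^{2-N}$ \cite[Theorem~4.3.1]{LaLi}. We make the classical mass-growth argument for $q\le2_*$ quantitative, and then show that small mass at every scale is impossible.

\begin{proof}[Proof of Theorem~\ref{thm:liouville}]
Put $\sigma=q-1$ and $\sigma_0=N/(N-2)$, and assume that $1<\sigma\le\sigma_0+1$. The constants below depend only on $N$. Let $u$ solve \eqref{eq:LE}. Since $u^\sigma=-\Delta_2u\le2Nu$, the number $m=\sup u$ is finite. By the minimum principle on an exhaustion of $\Z^N$, we have $G*u^\sigma\le u$. The difference is bounded and harmonic, and hence constant. This constant is zero, because $\sum G=\infty$. Thus $u=G*u^\sigma$.

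Fix $x$, and for $R\ge1$ set
\[
\mu(R)=\sum_{|y-x|<R}u(y)^\sigma,\qquad k=N-\frac{2\sigma}{\sigma-1},\qquad z(R)=R^{-k}\mu(R).
\]
The annulus $R\le|y-x|<2R$ contains at least $R^N/2$ points, and $u\ge C^{-1}R^{2-N}\mu(R)$ there. Hence, for some $c_1>0$,
\[
z(2R)\ge2^{-k}z(R)\big(1+c_1z(R)^{\sigma-1}\big).
\]
Suppose that $1+c_1z(R)^{\sigma-1}>2^k$ for some $R$. Then $z(2^jR)$ increases to infinity, and by the same recursion $\log z(2^jR)$ grows exponentially in $j$. This contradicts $\mu(R)\le Cm^\sigma R^N$. If $\sigma\le\sigma_0$, then $k\le0$ and we are done. If $\sigma>\sigma_0$, we conclude that, for all $x$ and all $R\ge1$,
\begin{equation}\label{eq:morrey}
\mu(R)\le\Theta R^k,\qquad\text{where}\quad\Theta=\Big(\frac{2^k-1}{c_1}\Big)^{\frac1{\sigma-1}}\to0\quad\text{as }\sigma\downarrow\sigma_0 .
\end{equation}
Taking $R=1$ gives $m^\sigma\le\Theta$.

Now let $\rho\ge1$. Split $G*u^\sigma(x)$ into the ball $|y-x|<\rho$ and the dyadic annuli outside it. Use \eqref{eq:morrey} and $k+2-N=-2/(\sigma-1)$, and then take the supremum over $x$. We obtain
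\[
m\le C_1m^\sigma\rho^2+C_1\Theta\rho^{-\frac2{\sigma-1}},\qquad C_1\ge1 .
\]
Choose $\rho=\delta m^{-(\sigma-1)/2}$, where $C_1\delta^2=\frac12$. Since $m^\sigma\le\Theta$, we have $\rho\ge1$ when $\sigma$ is close to $\sigma_0$. As $2/(\sigma-1)\le N-2$, it follows that
\[
m\le\frac m2+C_1\Theta\delta^{2-N}m .
\]
By \eqref{eq:morrey}, this is impossible for $\sigma$ close enough to $\sigma_0$.
\end{proof}

\end{document}
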